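# Mode-to-mode energy transfer in fluid and magnetohydrodynamic turbulence: uniqueness and classification

Claude

*Autonomous unpublished manuscript*

## Abstract

The energy received by one mode of a wavenumber triad can be divided between the other two modes only up to a circulating transfer. Dar, Verma and Eswaran proposed a particular division and left the circulating transfer undetermined. We prove that it vanishes, for the Navier–Stokes and magnetohydrodynamic (MHD) equations in every dimension $d\ge2$, under three conditions. Separated wave packets exchange no energy, a mode of vanishing wavenumber donates none, and the transfer grows more slowly than the square of the wavenumber. We assume neither isotropy, nor linearity in the amplitudes, nor a polynomial dependence on the wavevectors. None of the three conditions can be omitted. The theorem covers neutral fluids, which a recent uniqueness argument for MHD leaves open. We also show that every other local, scale-covariant formula gives unbounded shell-to-shell transfers for some field of Kolmogorov regularity. Finally, we classify the local isotropic circulating transfers of all orders in two and three dimensions, and obtain unique transfers of kinetic helicity, Hall magnetic energy and enstrophy.

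## I. Introduction

The quadratic terms of the fluid and MHD equations couple Fourier modes in triads $k+p+q=0$. The equations fix the energy that mode $k$ receives from $p$ and $q$ together, but not the share of each [1]. Dar, Verma and Eswaran [2] introduced a *mode-to-mode* transfer, in which $p$ is the donor, $k$ the receiver and $q$ a mediator. Their formula underlies much of the later work on shell-to-shell transfers and partial fluxes [3,4]. They noted that an arbitrary *circulating transfer* around the triad can be added to it, and suggested that invariance and finiteness requirements might determine this term.

In a companion paper [5] the same authors showed that the circulating transfer vanishes at leading order in a series expansion, but could not treat the higher orders. Verma compared it to a choice of gauge [3], and later gave physical and symmetry arguments for discarding it [6]. Plunian, Stepanov and Verma [7] expanded the transfers in a prescribed basis of triple products and found three free parameters for energy and one for kinetic helicity. They removed the two magnetic parameters by assigning advection and stretching to separate channels. They concluded that the kinetic transfers are not unique and can be made local or nonlocal in scale at will. A related analysis of the Hall term is given in [8].

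The closest result is that of Teissier and Müller [9]. They derive uniqueness in MHD from the consistency of energy and cross-helicity transfers in the primitive and Elsässer variables. Their proof needs two distinguishable Elsässer fields, and they leave the hydrodynamic case as a question. It also presupposes that three Elsässer modes of the same sign exchange nothing. We show in Section II D that without this premise every hydrodynamic ambiguity survives in MHD.

Here we determine the circulating transfer, for both fluids and MHD, by asking how the formula acts in physical space. The circulating transfer is initially an arbitrary continuous function, subject to a size bound. We show that locality in space forces it to be trilinear and polynomial, and that the behaviour of long waves then forces it to vanish. The link between Galilean invariance and locality in scale was stressed by Eyink and Aluie [10], and the principle that local operators are differential is due to Peetre [11].

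Section II states the uniqueness theorem and tests its hypotheses. Section III treats fluxes and shell-to-shell transfers, and Section IV treats other invariants. Section V collects the conclusions. The longer proofs are in the appendices. All results are analytical.

## II. Uniqueness of the energy transfers in a triad

### A. Transfer rules

The nonlinear part of the incompressible MHD equations is

$$
\partial_tu=-(u\cdot\nabla)u+(b\cdot\nabla)b-\nabla\pi,\qquad
\partial_tb=-(u\cdot\nabla)b+(b\cdot\nabla)u,
$$

with $\nabla\cdot u=\nabla\cdot b=0$. Write $Z=(u,b)$. A triad consists of nonzero vectors $(k_1,k_2,k_3)=(k,p,q)$ in $\mathbb R^d$ with zero sum. Its amplitudes $Z_j=(u_j,b_j)$ are complex and transverse to $k_j$. Dot products are bilinear, and amplitudes are always permuted together with their wavevectors. The transfers of Ref. [2], from field $\alpha$ at $p$ to field $\beta$ at $k$, are denoted $S^{\beta\alpha}(k|p|q)$:

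$$
\begin{aligned}
S^{uu}&=-\operatorname{Im}[(k\cdot u_3)(u_1\cdot u_2)], &
S^{bb}&=-\operatorname{Im}[(k\cdot u_3)(b_1\cdot b_2)],\\
S^{ub}&=\operatorname{Im}[(k\cdot b_3)(u_1\cdot b_2)], &
S^{bu}&=\operatorname{Im}[(k\cdot b_3)(b_1\cdot u_2)].
\end{aligned}\tag{1}
$$

A *transfer rule* is a set of real continuous functions $R^{\beta\alpha}(k|p|q)$ of the triad and its amplitudes with the following properties.

- **(R1)** For each $\beta$, the sum $\sum_\alpha[R^{\beta\alpha}(k|p|q)+R^{\beta\alpha}(k|q|p)]$ equals the same sum formed with $S$.
- **(R2)** $R^{\beta\alpha}(k|p|q)=-R^{\alpha\beta}(p|k|q)$.
- **(R3)** $|R^{\beta\alpha}|\le C(1+|k|+|p|)^M|\beta_1||\alpha_2||Z_3|$ for some constants $C,M$.
- **(R4)** $R$ is unchanged by a shift of origin, $Z_j\to e^{ik_j\cdot x}Z_j$, and by conjugation, $(k_j,Z_j)\to(-k_j,\bar Z_j)$.

Condition (R1) requires only the correct net gain of each mode, so advection and stretching are not separated in advance. Condition (R3) is a quantitative form of the requirement in [9] that empty modes exchange nothing. For a neutral fluid we keep only $u$ and $R^{uu}$.

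By (R1) and (R2), the *circulation*

$$
X=\sum_{\beta,\alpha}X^{\beta\alpha},\qquad X^{\beta\alpha}=R^{\beta\alpha}-S^{\beta\alpha},\tag{2}
$$

is antisymmetric in all three modes.

### B. The uniqueness theorem

A *packet* is a finite sum of real fields $(A\nabla\varphi,B\nabla\varphi)$, where $\varphi$ is smooth with compact support and $A,B$ are constant antisymmetric matrices. Such fields are solenoidal. Let $\hat Z(k)=\int Ze^{-ik\cdot x}dx$. Summing a rule over triads gives the transfer from a packet $Z_2$ to a packet $Z_1$, mediated by $Z_3$:

$$
T^{\beta\alpha}(Z_1|Z_2|Z_3)=(2\pi)^{-2d}\iint R^{\beta\alpha}\big(k|p|q;\hat Z_1(k),\hat Z_2(p),\hat Z_3(q)\big)\,dk\,dp.\tag{3}
$$

For example, $S^{uu}$ gives $-\int u_1\cdot(u_3\cdot\nabla)u_2\,dx$. Let $\|R(k|p|q)\|$ be the largest value of $|R^{\beta\alpha}|$ over all channels and all $|Z_j|\le1$. We consider three conditions.

- **(H1) Locality in space.** $T^{\beta\alpha}(Z_1|Z_2|Z_3)=0$ if $Z_1$ and $Z_2$ have disjoint supports.
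- **(H2) No donation by uniform fields.** $\|R(k|tp|-k-tp)\|\to0$ as $t\to0^+$.
- **(H3) Subquadratic growth.** $\|R(sk|sp|sq)\|=o(s^2)$ as $s\to\infty$.

Each condition asks the individual transfers to keep a property of the combined transfer. The combined transfer is local, because pressure does no work on a solenoidal packet. The net gain of mode $p$ is $O(|p|)$, and (H2) forbids finite gains and losses that cancel as $p\to0$. For a velocity donor, (H2) expresses Galilean invariance. Condition (H3) is weaker than *scale covariance*, $R(sk|sp|sq)=sR(k|p|q)$, which holds for any rule that contains no length.

**Theorem 1.** *In any dimension $d\ge2$, for a neutral fluid and for MHD, $R=S$ is the only transfer rule that satisfies (H1)–(H3).*

The rule $S$ satisfies the three conditions, since it is a local integral and $k\cdot u_3=-p\cdot u_3$, $k\cdot b_3=-p\cdot b_3$. Uniqueness is proved in Appendix A. In particular, the circulating transfers $X_\Delta,Y_\Delta,Z_\Delta$ of Ref. [2] all vanish.

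### C. Role of the three conditions

Each of the following circulations may be added to $S^{uu}$, and each violates exactly one condition.

**Without (H2).** Take the cyclic sum

$$
\Gamma=S^{uu}(k|p|q)+S^{uu}(p|q|k)+S^{uu}(q|k|p),
$$

which is, up to a factor, the kinetic circulation of Ref. [7]. For a planar flow $u=(-\partial_y\psi,\partial_x\psi)$,

$$
S^{uu}=(k\times p)(k\cdot p)\operatorname{Re}(\psi_1\psi_2\psi_3),\qquad
\Gamma=-\tfrac12(k\times p)(k^2+p^2+q^2)\operatorname{Re}(\psi_1\psi_2\psi_3).\tag{4}
$$

At fixed velocity amplitudes, $\Gamma$ does not vanish as $p\to0$.

**Without (H3).** In three dimensions take $\ell W$, where $\ell$ is a length and

$$
W=\operatorname{Re}\big\{(k\times p)\cdot[u_1(u_2\cdot u_3)+u_2(u_3\cdot u_1)+u_3(u_1\cdot u_2)]\big\}.\tag{5}
$$

It is local and obeys $\|W\|\le3|k||p|$. It is nonzero by Eq. (B3), and grows exactly as $s^2$. The exponent in (H3) is therefore optimal.

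**Without (H1).** Take $\Gamma\Phi$, where

$$
\Phi=\frac{k^2p^2-(k\cdot p)^2}{(k^2+p^2+q^2)^2}.
$$

It is scale covariant and $O(|p|)$. The next result shows that such rules must act at long range.

**Proposition 1.** *Let $R$ be trilinear, scale covariant and satisfy (H2). Suppose that for all packets the transfer (3) is $o(L^{-2d-4})$ as donor and receiver are moved a distance $L$ apart, uniformly in the position of the mediator. Then $R=S$. The exponent is sharp: the rule $S+\Gamma\Phi$ has transfers $O(L^{-2d-4})$.*

The proof is in Appendix A 4.

### D. Elsässer variables

The proof of Theorem 1 uses only the difference of two rules with the same combined transfers. It therefore applies also to cross helicity and to the energies of $z^\pm=u\pm b$. Under (H1)–(H3), the Elsässer energies have the unique transfers

$$
-\operatorname{Im}[(k\cdot z_3^\mp)(z_1^\pm\cdot z_2^\pm)].
$$

Thus nothing passes between $z^+$ and $z^-$, and nothing circulates among three modes of the same sign.

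The second statement is an input in Ref. [9], whose six Elsässer circulations all involve both signs. It does not follow from the other requirements made there. To see this, let $\Lambda$ be any trilinear hydrodynamic circulation. Add $\Lambda(z^\pm,z^\pm,z^\pm)$ to the transfer of $|z^\pm|^2/2$. Half the sum and half the difference of these two terms are

$$
\begin{aligned}
\text{energy:}&\quad\Lambda(u,u,u)+\Lambda(u,b,b)+\Lambda(b,u,b)+\Lambda(b,b,u),\\
\text{cross helicity:}&\quad\Lambda(b,b,b)+\Lambda(b,u,u)+\Lambda(u,b,u)+\Lambda(u,u,b).
\end{aligned}
$$

Use these as the circulations in the variables $u,b$. Balance and antisymmetry then hold in both sets of variables, each term vanishes with any of its three amplitudes, and the two descriptions agree. Yet at $b=0$ the circulation is the arbitrary $\Lambda$.

The premise of [9] is natural, since modes of one sign do not interact. However, absence of interaction does not in general imply absence of pair transfers. For an equilateral triad in Eq. (4), all three combined transfers vanish while $S^{uu}$ does not.

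## III. Consequences for cascade rates and shell-to-shell transfer

### A. Partial fluxes

The total energy flux is independent of the rule. The partial fluxes of MHD are not, even in sign, as the following planar example shows.

Write $b=(-\partial_ya,\partial_xa)$, so that $S^{bb}=(k\times p)(k\cdot p)J$ with $J=\operatorname{Re}(a_1a_2\psi_3)$. Add the circulation

$$
-\tfrac12q^2(k\times p)J\tag{6}
$$

along $b(p)\to b(k)\to u(q)\to b(p)$. This is the planar form of one of the magnetic terms in [7]. It moves the rotation of $b$ by vorticity into the $b$-to-$b$ channel. The new rule is local, isotropic and scale covariant, and it satisfies (H2) for velocity donors. It fails (H2) only for magnetic donors.

Let the magnetic field occupy $\pm k=\pm(2,1)$ and $\pm p=\pm(1,0)$, and let the velocity occupy $\pm q=\mp(3,1)$. The magnetic flux

$$
\Pi^{b<}_{b>}(2)=\sum_{|k|>2}\ \sum_{|p|<2}R^{bb}(k|p|q)
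$$

equals $-4J$ for $S$ and $6J$ for the new rule. Rotational invariance, Galilean invariance and finiteness, the requirements suggested in [2], therefore do not fix the direction of this flux. Under the hypotheses of Theorem 1, all the partial fluxes are fixed.

### B. Shell-to-shell transfers

Condition (H2) can be replaced by a finiteness requirement on the quantities that simulations measure. In a $2\pi$-periodic box, let shell $m$ be $2^m\le|k|<2^{m+1}$, and put

$$
T_{mn}=\sum_{\beta,\alpha}\ \sum_{k\in m}\ \sum_{p\in n}R^{\beta\alpha}(k|p|q).
$$

We test the rule on solenoidal fields of zero mean in the Hölder class $C^{1/3}$, which corresponds to Kolmogorov scaling.

**Theorem 2.** *Let $R$ be scale covariant and satisfy (H1). If $R=S$, then $T_{mn}=O(2^{-2m/3})$ for every $Z\in C^{1/3}$ and every fixed $n$. If $R\ne S$, there are $Z\in C^{1/3}$ and $n$ such that*

$$
\limsup_{m\to\infty}2^{-m/3}|T_{mn}|>0.
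$$

The decay for $S$ is the familiar locality in scale [10]. The new statement is the converse, proved in Appendix A 5. It says that $S$ is the only local, scale-covariant rule for which the transfers out of each shell stay bounded on this class.

## IV. Transfer of helicity, Hall energy and enstrophy

These transfers contain more derivatives, so (H3) does not apply. We consider a single solenoidal field $u$. A *local circulation* is a continuous, totally antisymmetric function that satisfies (R3), (R4) and (H1). It is *isotropic* if it is invariant under rotations for $d=3$, or under rotations and reflections for $d=2$. We also consider a stronger form of (H1).

- **(H4)** The transfer vanishes if the donor is curl-free on a neighbourhood of the support of the receiver.

Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in three variables.

**Theorem 3.** *The local isotropic circulations are exactly*

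$$
\begin{aligned}
d=3:&\quad\int F(\operatorname{curl}_1,\operatorname{curl}_2,\operatorname{curl}_3)\;u_1\cdot(u_2\times u_3)\,dx,\\
d=2:&\quad(k\times p)\,F(k^2,p^2,q^2)\operatorname{Re}(\psi_1\psi_2\psi_3),
\end{aligned}\tag{7}
$$

*where $F$ is a real symmetric polynomial and $\operatorname{curl}_j$ acts on $u_j$. Condition (H2) holds if and only if $F$ lies in the ideal generated by $4e_2-e_1^2$ and $e_3$. Condition (H4) holds if and only if $e_3$ divides $F$.*

The proof is in Appendix B.

With $\omega=\nabla\times u$, the usual transfers of kinetic helicity [7] and of two-dimensional enstrophy are

$$
\int\omega_1\cdot(u_3\times\omega_2)\,dx,\qquad-\int\omega_1(u_3\cdot\nabla)\omega_2\,dx.\tag{8}
$$

The first expression, with $b$ in place of $u$ and a constant factor, is also the usual transfer of magnetic energy by the Hall term [12]. Both expressions satisfy (H2) and (H4). If a competing rule has the same scaling with wavenumber, its $F$ is homogeneous of degree two. Theorem 3 then gives the following for isotropic rules.

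1. Under (H1) there are exactly two free parameters, the coefficients of $e_2$ and $e_1^2$. The helicity ansatz of Ref. [7] contains only the first.
2. Under (H1) and (H2) exactly one parameter remains. It multiplies $W$ for $d=3$ and $(k\times p)^3\operatorname{Re}(\psi_1\psi_2\psi_3)$ for $d=2$.
3. Under (H4) none remains, so the transfers (8) are unique.

The representation (7) also holds for circulations among $b_1,b_2,u_3$, with $F$ symmetric only in its first two arguments. For the MHD energy $F$ has degree one, which allows one kinetic and two mixed parameters. Hence the energy family of Ref. [7] is the complete list of local, isotropic, scale-covariant rules that are even in $b$.

## V. Conclusion

The main findings are as follows.

1. The formula of Dar, Verma and Eswaran is the only transfer rule that is local in space, has no donation by uniform fields, and grows subquadratically. This holds for fluids and for MHD in every dimension $d\ge2$.
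2. Each condition is needed. For trilinear scale-covariant rules, exact locality can be relaxed to decay faster than $L^{-2d-4}$, and no further.
3. Any other local scale-covariant rule gives unbounded shell-to-shell transfers for some $C^{1/3}$ field.
4. For kinetic helicity, Hall energy and enstrophy, isotropic local rules of the correct scaling retain one free parameter under (H2). It disappears if curl-free donors give nothing.

The conditions (H1)–(H4) are physical requirements on the meaning of a transfer, and do not follow from the equations of motion. The examples of Section II C show that some such requirements are unavoidable.

## Appendix A: Derivation of the uniqueness theorems

Since $S$ satisfies (R2)–(R4) and (H1)–(H3), the differences $X^{\beta\alpha}$ inherit whichever of these conditions $R$ satisfies.

### 1. Locality implies trilinearity

**Lemma 1.** *Under (H1), $X=\operatorname{Re}\chi$ for a unique complex trilinear form $\chi(k|p|q;Z_1,Z_2,Z_3)$. If $X=0$, then every $X^{\beta\alpha}=0$.*

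*Proof.* We adapt the oscillation argument used to characterize weakly continuous integrands [13]. Fix a channel and packets $Z_1$, $Z_3$ and $w_n$, where $n$ runs over a finite set of nonzero integers. For large $|y|$, the donor $\sum_nw_n(x-ny)$ has support disjoint from that of $Z_1$. Put

$$
Y(p,\theta)=\int X^{\beta\alpha}\Big(k|p|q;\hat Z_1(k),\sum_n\hat w_n(p)e^{-in\theta},\hat Z_3(q)\Big)dk.
$$

Condition (H1) gives $\int Y(p,p\cdot y)\,dp=0$ for large $|y|$.

The function $Y$ is continuous and periodic in $\theta$, and $\sup_\theta|Y|$ is integrable by (R3). Its Fejér means in $\theta$ therefore converge to it in the norm $\int\sup_\theta|\cdot|\,dp$. Applying the Riemann–Lebesgue lemma to these means as $|y|\to\infty$, we get

$$
\int\!\!\int_0^{2\pi}Y(p,\theta)\,d\theta\,dp=0.\tag{A1}
$$

By (R3) and dominated convergence, (A1) extends from packets to fields with Schwartz potentials. It then extends to transforms that are transverse, Hermitian, bounded, measurable and compactly supported away from the origin.

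Fix a triad $(k_0,p_0,q_0)$ and transverse amplitudes $\zeta_1,\eta_n,\zeta_3$. Take $\hat Z_1,\hat w_n,\hat Z_3$ to be the transverse projections of these amplitudes on balls of radii $\epsilon,\epsilon,2\epsilon$ about $k_0,p_0,q_0$. Give them the conjugate values on the opposite balls, and set them to zero elsewhere.

For small $\epsilon$, only triads near $\pm(k_0,p_0,q_0)$ contribute to (A1). The two signs contribute equally, by (R4) and $\theta\to-\theta$. Dividing by the volume and letting $\epsilon\to0$ gives

$$
\int_0^{2\pi}g(\gamma(\theta))\,d\theta=0,\qquad g(\zeta)=X^{\beta\alpha}(k_0|p_0|q_0;\zeta_1,\zeta,\zeta_3),
$$

for every transverse trigonometric polynomial $\gamma$ of zero mean. By bounded approximation, the same holds for step functions of zero mean. Thus

$$
\sum t_ig(\xi_i)=0\quad\text{whenever}\quad t_i\ge0,\quad\sum t_i=1,\quad\sum t_i\xi_i=0.
$$

Two steps show that $g$ is odd and positively homogeneous. Three equal steps show that it is additive.

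So each $X^{\beta\alpha}$ is real-linear in $Z_2$, and by (R2) in $Z_1$. By antisymmetry, $X$ is real-linear in all three amplitudes. By linearity and (R3), $X^{\beta\alpha}$ is obtained from $X$ by keeping only the $\beta$ component of $Z_1$ and the $\alpha$ component of $Z_2$. This proves the last claim of the lemma.

Finally, split $X$ into eight parts, each complex-linear or antilinear in each amplitude. A shift of origin multiplies these parts by $e^{i(\pm k\pm p\pm q)\cdot x}$. Since $k,p,q\ne0$, only the two parts with equal signs are invariant. They are complex conjugates of each other, so $X=\operatorname{Re}\chi$. ∎

By uniqueness, $\chi$ is continuous and antisymmetric, and is conjugated under $(k_j,Z_j)\to(-k_j,\bar Z_j)$. The real part may therefore be omitted in the integral (3).

### 2. Locality implies a polynomial symbol

For a pair $\mathcal A=(A,B)$ of real antisymmetric matrices, write $\mathcal Ak=(Ak,Bk)$ and define

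$$
P(k,p;\mathcal A_1,\mathcal A_2,\mathcal A_3)=\chi(k|p|q;\,i\mathcal A_1k,\,i\mathcal A_2p,\,i\mathcal A_3q).\tag{A2}
$$

The vectors $\mathcal Ak$ span the transverse amplitudes, so $P$ determines $\chi$.

**Lemma 2.** *Under (H1), $P$ is a polynomial in $(k,p)$.*

*Proof.* Choose a smooth $\varphi$ supported in the unit ball with $\int\varphi=1$, and let $\varphi_\epsilon=\epsilon^{-d}\varphi(\cdot/\epsilon)$. Evaluate the circulation on the packets $\mathcal A_j\nabla\varphi_\epsilon$, centred at $x$, $y$ and $0$. The result is

$$
f_\epsilon(x,y)=(2\pi)^{-2d}\iint P(k,p)\,\hat\varphi(\epsilon k)\hat\varphi(\epsilon p)\hat\varphi(\epsilon q)\,e^{-i(k\cdot x+p\cdot y)}\,dk\,dp.\tag{A3}
$$

Since $P$ has polynomial growth, $f_\epsilon$ converges as a tempered distribution to the Fourier transform $G$ of $P$, normalized as in (A3).

By (H1) and antisymmetry, the circulation vanishes when any two of the packets have disjoint supports. Hence $f_\epsilon=0$ if $|x|>2\epsilon$ or $|y|>2\epsilon$, and $G$ is supported at the origin. Such a distribution is a finite sum of derivatives of the delta function. Thus $P$ equals a polynomial almost everywhere, and by continuity on every triad. ∎

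### 3. Vanishing of the polynomial

**Lemma 3.** *If $P$ is a polynomial of degree at most four with no terms of degree zero or one in $p$, then $P=0$.*

*Proof.* By antisymmetry, $P$ vanishes to second order on each of the subspaces $k=0$, $p=0$ and $k+p=0$. The first two conditions and the degree bound make $P$ a quadratic form in $k$ and also a quadratic form in $p$.

The third condition says that the quadratic form $P(k,\cdot)$ has a critical point at $-k$. So $k$ lies in its kernel, and $P(k,p+tk)=P(k,p)$. Likewise $P(k+tp,p)=P(k,p)$. These shears generate $SL_2(\mathbb R)$. Together with homogeneity they give

$$
P(k',p')=\delta^2P(k,p)\tag{A4}
$$

whenever $(k',p')$ is obtained from $(k,p)$ by a real $2\times2$ matrix of determinant $\delta\ne0$.

*Case $d=2$.* Equation (A4) gives $P=(k\times p)^2c(\mathcal A_1,\mathcal A_2,\mathcal A_3)$. The factor $(k\times p)^2$ is symmetric in the three wavevectors, so $c$ is an alternating trilinear form. The space of pairs $\mathcal A$ has dimension two, or one for a neutral fluid. Hence $c=0$.

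*Case $d\ge3$.* Choose $u$ or $b$ in each slot, so that $P$ is trilinear in single matrices $A_1,A_2,A_3$. Let $k,p$ span a plane $E$.

Suppose that $A_j$ annihilates a nonzero vector of $E$. By (A4) we may make that vector the $j$th member of the triad. The $j$th amplitude in (A2) is then zero, so $P(k,p)=0$.

Now an antisymmetric $A$ with $k\cdot Ap=0$ is the sum of one antisymmetric matrix that annihilates $p$ and one that annihilates $k$. To see this, work in a basis beginning with $k,p$, and separate the first row and column of $A$ from the rest. It follows that $P$ depends on $A_j$ only through $k\cdot A_jp$:

$$
P(k,p;A_1,A_2,A_3)=c(k,p)\prod_{j=1}^3(k\cdot A_jp).
$$

Fix $p\ne0$. The vector $Ap$ ranges over $p^\perp$, which has dimension at least two. For any nonzero linear form $l(k)=k\cdot Ap$ we can therefore choose an independent form $l'(k)=k\cdot A'p$. As polynomials in $k$,

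$$
l'^{\,3}\,P(k,p;A,A,A)=l^3\,P(k,p;A',A',A').
$$

Thus $l^3$ divides $P(k,p;A,A,A)$. The latter is quadratic in $k$, so it vanishes. For every $k$ not parallel to $p$ we can choose $A$ with $l(k)\ne0$. Hence $c=0$ and $P=0$. ∎

*Proof of Theorem 1.* By Lemmas 1 and 2, $P$ is a polynomial. Condition (H3) gives $P(sk,sp)=o(s^5)$, so its degree is at most four. Condition (H2) gives $P(k,tp)=o(t)$, so it has no terms of degree zero or one in $p$. Lemma 3 gives $X=0$, and Lemma 1 gives $R=S$. ∎

### 4. Proof of Proposition 1

Trilinearity is now assumed, so $\chi$ and $P$ are defined as before. Scale covariance makes $P$ homogeneous of degree four. By (A3),

$$
f_\epsilon(x,y)=\epsilon^{-2d-4}f_1(x/\epsilon,y/\epsilon).
$$

Antisymmetry allows any two packets to serve as donor and receiver. The hypothesis therefore gives $f_1=o\big((|x|+|y|)^{-2d-4}\big)$. Hence $f_\epsilon\to0$ locally uniformly away from the origin, and $G$ is again supported at the origin. So $P$ is a polynomial, and (H2) with Lemma 3 gives $R=S$.

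For $\Gamma\Phi$, the symbol $P$ is homogeneous of degree four and smooth on $\mathbb R^{2d}\setminus\{0\}$. Its Fourier transform is homogeneous of degree $-2d-4$ and smooth away from the origin [14, Sec. 7.1]. Convolution with the compactly supported packet profiles gives the stated decay. ∎

### 5. Proof of Theorem 2

Let $R=S$ and $m\ge n+2$. Shell $n$ contains finitely many wavevectors, and $|S^{\beta\alpha}|\le|p||Z_1||Z_2||Z_3|$. The Cauchy–Schwarz inequality gives

$$
|T_{mn}|\le C_{n,Z}\sum_{|k|\ge2^{m-1}}|Z(k)|^2=O(2^{-2m/3}).
$$

Now let $R\ne S$. By Lemmas 1 and 2, $P$ is a nonzero homogeneous polynomial of degree four. By (R3) it vanishes at $p=0$. By Lemma 3, its part $P_{31}$, cubic in $k$ and linear in $p$, is nonzero for some choice of the $\mathcal A_j$.

Choose lattice vectors $v,p$ with $P_{31}(v,p)\ne0$ and $v\cdot p<0$, and put $\hat v=v/|v|$. Start at a lattice point nearest to $2^m\hat v$ and take a bounded number of steps along $\pm p$. For large $m$, this gives a lattice vector

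$$
k_m=2^m\hat v+O(1),\qquad |k_m|\ge2^m>|k_m+p|.
$$

Then $k_m$ lies in shell $m$, and $q_m=-k_m-p$ lies in shell $m-1$. For large even $m$, set

$$
Z(p)=i\mathcal A_2p,\qquad Z(k_m)=ic\,2^{-4m/3}\mathcal A_1k_m,\qquad Z(q_m)=i\,2^{-4m/3}\mathcal A_3q_m.
$$

Use conjugate values at the opposite wavevectors and zero elsewhere. Choose $|c|=1$ so that $cP_{31}(\hat v,p)>0$. This is a lacunary series with amplitudes $O(2^{-m/3})$, so $Z\in C^{1/3}$.

Let $n$ be the shell of $p$. Only the triads $\pm(k_m,p,q_m)$ contribute to $T_{mn}$, and

$$
T_{mn}=2\cdot2^{-8m/3}\operatorname{Re}[cP(k_m,p)]+O(2^{-2m/3})
=2\cdot2^{m/3}|P_{31}(\hat v,p)|+O(2^{-2m/3}).\qquad∎
$$

## Appendix B: Derivation of the classification

Lemmas 1 and 2 apply to any local circulation, so $P$ is a polynomial. Conversely, the expressions (7) are clearly local isotropic circulations.

### 1. Two dimensions

In terms of stream functions, $P$ is invariant under rotations and odd under reflections. It is therefore $k\times p$ times a polynomial in $k^2,p^2,q^2$. Antisymmetry makes this polynomial symmetric, and (R4) makes it real.

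### 2. Three dimensions

We use vector potentials, $u_j=ik_j\times A_j$, and unnormalized helical modes [15]. Since $P$ is a polynomial, the wavevectors may be complex. Put

$$
\lambda_j^2=k_j\cdot k_j,\qquad N=k_1\times k_2,\qquad h_j=k_j\times N-i\lambda_jN.
$$

Then $ik_j\times h_j=\lambda_jh_j$. With $e_1=\lambda_1+\lambda_2+\lambda_3$ and $\mu_j=e_1-2\lambda_j$, we have

$$
D:=N\cdot N=\tfrac14e_1\mu_1\mu_2\mu_3,\qquad k_1\cdot k_2=\tfrac12(\lambda_3^2-\lambda_1^2-\lambda_2^2).
$$

Every $\lambda\in\mathbb C^3$ with $D\ne0$ comes from a complex triad. Direct expansion gives $h_2\times h_3=D(N+i\lambda_3k_2-i\lambda_2k_3)$ and, with their cyclic permutations,

$$
\begin{gathered}
h_1\cdot k_1=0,\qquad h_1\cdot k_2=-h_1\cdot k_3=-D,\qquad h_1\cdot N=-i\lambda_1D,\\
h_2\cdot h_3=-\tfrac12De_1\mu_1,\qquad\det(h_1,h_2,h_3)=-iD^2e_1,\\
\det(h_2,h_3,k_2)=\tfrac i2\lambda_2De_1\mu_1,\qquad\det(h_2,h_3,k_3)=-\tfrac i2\lambda_3De_1\mu_1.
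\end{gathered}\tag{B1}
$$

A rotation-invariant polynomial in vectors is a polynomial in their dot products and determinants, with at most one determinant in each term [16]. Let $\kappa,\kappa',\kappa''$ denote any of the wavevectors. Up to factors polynomial in the $\lambda_j^2$, the terms of $P$ are then

$$
\begin{gathered}
(A_1\cdot\kappa)(A_2\cdot\kappa')(A_3\cdot\kappa''),\qquad(A_i\cdot A_j)(A_l\cdot\kappa),\qquad\det(A_1,A_2,A_3),\\
\det(A_i,A_j,\kappa)(A_l\cdot\kappa'),\qquad(A_i\cdot N)(A_j\cdot A_l),\qquad(A_i\cdot N)(A_j\cdot\kappa)(A_l\cdot\kappa').
\end{gathered}
$$

Set $A_j=h_j$. By (B1), and because $e_1$ divides $D$, each term is a polynomial multiple of $D^2e_1$. Hence

$$
P(h_1,h_2,h_3)=\tilde F(\lambda)\det(h_1,h_2,h_3)
$$

for a polynomial $\tilde F$.

At $\lambda_1=0$ we have $h_1=(k_1\cdot k_2)k_1$. This potential gives zero velocity, so $P$ vanishes. Thus $\lambda_1$ divides $\tilde F$, and likewise $\lambda_2$ and $\lambda_3$. Write $\tilde F=\lambda_1\lambda_2\lambda_3F$. The potential $h_j$ gives the velocity $\lambda_jh_j$, so

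$$
\chi(h_1,h_2,h_3)=F(\lambda)\det(h_1,h_2,h_3).\tag{B2}
$$

For a real noncollinear triad, the two modes with $\lambda_j=\pm|k_j|$ span the plane transverse to $k_j$, and the determinant is nonzero. So (B2) is the representation (7), and $F$ is unique. Antisymmetry makes $F$ symmetric, and (R4) makes it real. Antisymmetry was not used to obtain (B2), which therefore also covers the mixed circulations of Section IV.

For the circulation (5), the identities (B1) give

$$
\sum_{\rm cyclic}(N\cdot h_1)(h_2\cdot h_3)=\tfrac i2D^2e_1\sum_j\lambda_j\mu_j=-\tfrac12(4e_2-e_1^2)\det(h_1,h_2,h_3).\tag{B3}
$$

### 3. Conditions (H2) and (H4)

Let $d=3$ and $p\to0$. All terms containing $\operatorname{curl}_2$ vanish, and $k_3\to-k_1$. In this limit, helical modes $u_1,u_3$ with opposite eigenvalues have $u_1\times u_3=0$. For equal eigenvalues, $u_1\times u_3$ is a nonzero multiple of $k_1$. The donor $u_2$ can have a component along $k_1$. So (H2) is equivalent to

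$$
F(\lambda,0,\lambda)\equiv0.
$$

For $d=2$ the same condition follows directly from (7) and $|\psi_j|=|u_j|/|k_j|$. On this line $(e_1,e_2,e_3)=(2\lambda,\lambda^2,0)$. The polynomials in $e_1,e_2,e_3$ that vanish there form the ideal generated by $4e_2-e_1^2$ and $e_3$.

If $e_3$ divides $F$, every term of (7) contains the curl of the donor, so (H4) holds.

Conversely, assume (H4) with $d=3$. Take a complex triad with $\lambda_2=0$, $\lambda_1\ne0$ and $D\ne0$. On a ball, let $u_j=h_je^{ik_j\cdot x}$ for $j=2,3$, and extend these fields to packets by cutting off their vector potentials outside the ball. Complex packets are allowed, by trilinearity. The donor $u_2$ is curl-free on the ball. Take

$$
u_1=\lambda_1^{-1}\nabla\times(\varphi\,h_1e^{ik_1\cdot x}),
$$

where $\varphi$ is supported inside the ball and $\int\varphi=1$. Integration by parts in (7) gives

$$
0=F(\lambda_1,0,\lambda_3)\det(h_1,h_2,h_3).
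$$

Hence $F(\lambda_1,0,\lambda_3)\equiv0$, and by symmetry $e_3$ divides $F$.

For $d=2$, take $k_2\cdot k_2=0$, with $\psi_j=e^{ik_j\cdot x}$ on the ball for $j=2,3$, and $\psi_1=\varphi e^{ik_1\cdot x}$. This gives $(k_1\times k_2)F(k_1^2,0,k_3^2)=0$ and the same conclusion. ∎
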